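# Vertex representations of quantum toroidal algebras in all types and at all positive levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito constructed level one vertex representations of the quantum toroidal algebra of type $A$ and proved their generic irreducibility. We give one bosonic construction for the quantum affinization of an arbitrary symmetrizable Kac–Moody algebra. For every affine Cartan matrix we determine the positive levels at which integrable modules of bounded degree exist, and we realize each such level by vertex operators. In every untwisted type other than $A_1^{(1)}$ we determine the structure and character of all simple level one modules of this kind, and we obtain explicit simple modules at every higher level.

## 1. Introduction

### 1.1. The algebra

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. Choose coprime positive integers $d_i$ such that $b_{ij}=d_ia_{ij}$ is symmetric. Let $q\in\mathbb C^\times$ not be a root of unity, let $\ell$ be a positive integer, and put $q_i=q^{d_i}$ and $C=q^\ell$. Fix $\kappa_{ij}\in\mathbb C^\times$ with $\kappa_{ii}=\kappa_{ij}\kappa_{ji}=1$. For $r\ne0$ set
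$$B_{ij}(r)=\tfrac1r\,(q^{rb_{ij}}-q^{-rb_{ij}})\,\kappa_{ij}^{-r}=B_{ji}(-r).$$

The algebra $U_\ell$ has generators $E_{i,k},F_{i,k},h_{i,r},K_i^{\pm1}$ with $i\in I$, $k\in\mathbb Z$, $r\in\mathbb Z\setminus\{0\}$. Put $E_i(z)=\sum_k E_{i,k}z^{-k}$, $F_i(z)=\sum_k F_{i,k}z^{-k}$, $\delta(z)=\sum_{k}z^k$, and
$$\psi_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm\sum_{r>0}h_{i,\pm r}z^{\mp r}\Big).$$
The relations are the following.

**(R0)** The $K_i$ commute with each other and with the $h_{j,r}$. Conjugation by $K_i$ multiplies $E_j(z)$ by $q^{b_{ij}}$ and $F_j(z)$ by $q^{-b_{ij}}$.

**(R1)** $[h_{i,r},h_{j,-r}]=(C^{2r}-1)B_{ij}(r)$ for $r>0$, and $[h_{i,r},h_{j,s}]=0$ for $r+s\neq0$.

**(R2)** $[h_{i,r},E_j(z)]=B_{ij}(r)z^rE_j(z)$ and $[h_{i,r},F_j(z)]=-C^{|r|-r}B_{ij}(r)z^rF_j(z)$.

**(R3)** $[E_i(z),F_j(w)]=\dfrac{\delta_{ij}}{q_i-q_i^{-1}}\big(\delta(w/z)\psi_i^+(z)-\delta(C^2z/w)\psi_i^-(z)\big)$.

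**(R4)** $(\kappa_{ij}z-q^{b_{ij}}w)E_i(z)E_j(w)=(q^{b_{ij}}\kappa_{ij}z-w)E_j(w)E_i(z)$. The same holds for $F$, with $-b_{ij}$ in place of $b_{ij}$.

**(R5)** (Serre relations.) For $i\ne j$, $m=-a_{ij}$ and $l\in\mathbb Z$, the linear map
$$S_l:\ t_1^{k_1}\cdots t_{m+1}^{k_{m+1}}\longmapsto\sum_{s=0}^{m+1}(-1)^s\begin{bmatrix}m+1\\ s\end{bmatrix}_{q_i}E_{i,k_1}\cdots E_{i,k_s}E_{j,l}E_{i,k_{s+1}}\cdots E_{i,k_{m+1}}$$
vanishes on symmetric Laurent polynomials. The same holds for $F$.

This is the standard quantum affinization with its central element specialized to $C$. For affine $A$ it is the quantum toroidal algebra. In the notation of Saito [S], $\kappa_{ij}=\kappa^{m_{ij}}$, $h_{i,r}=(q_i-q_i^{-1})C^{|r|/2}H_{i,r}$, and our $F_i(z)$ is his $F_i(C^{-1}z)$. Rescaling the variable in all currents with index $i$ by $t_i$ multiplies $\kappa_{ij}$ by $t_i/t_j$. So on a tree the $\kappa_{ij}$ can be normalized to $1$.

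All modules and submodules are $\mathbb Z$-graded, with $E_{i,k},F_{i,k},h_{i,k}$ of degree $k$. We require $K_i=q_i^{\alpha_i^\vee}$, where the $\alpha_i^\vee$ are diagonalizable with integer eigenvalues. A module is *integrable* if all $E_{i,k},F_{i,k}$ are locally nilpotent. It is *bounded* if its degrees are bounded above.

By (R3), the elements
$$E_{i,k},\qquad C^kF_{i,-k},\qquad C^kK_i\tag{1}$$
satisfy the relations of $U_{q_i}(\mathfrak{sl}_2)$. On a nonzero integrable module this forces $C\in\pm q_i^{\mathbb Z}$. So **$d_i\mid\ell$ for all $i$ is necessary for integrability**.

### 1.2. Previous results

- Saito [S] constructed level one vertex representations for $A_N^{(1)}$, $N\ge2$. He proved that those of level $(1,0)$ are irreducible for generic $\kappa$.
- Jing [J1] extended the level one construction to symmetric $A$, with a weaker form of (R4) when $a_{ij}\le-2$. Frenkel, Jing and Wang [FJW] obtained the affine $ADE$ case from the McKay correspondence.
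- Jing, Xu and Zhang [JXZ] constructed a level one module for $C_N^{(1)}$. Their theorem asserts existence, not irreducibility.
- For $A_1^{(1)}$, Chen, Jing, Kong and Tan [CJKT] gave a level one vertex representation of an algebra in which (R4) is weakened.
- For $A$ of finite type, level one constructions were found case by case [FJ, Ber, JKM, J2, J3].

There are also general results that give no free field realization. Kong [Ko] describes restricted integrable modules $\hbar$-adically through quantum vertex algebras. In untwisted affine types, the automorphisms of Miki [Mi] and Laurie [La] transport the modules classified by Hernandez [H] to nonzero level. Laurie also proves generic irreducibility of their tensor products.

### 1.3. New results

**Theorem A.** *Let $A$ and $\kappa$ be arbitrary, and let $\ell$ be any positive common multiple of the $d_i$. Formulas (7) and (8) below define operators on bosonic Fock spaces $V_\lambda$. Each $E_i(z)$ and $F_i(z)$ is a sum of $\ell/d_i$ vertex operators and has locally nilpotent modes.*

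1. *If $b_{ij}\mid\ell$ whenever $a_{ij}<0$, then $V_\lambda$ is an integrable $U_\ell$-module.*
2. *In general all the relations hold, except that for $a_{ij}<0$ relation (R4) holds after multiplication by $D_{ij}(\kappa_{ij}z,w)$, where*
$$D_{ij}(z,w)=\prod_{t=1}^{m-1}\big(z-q^{L(m-2t)}w\big),\qquad L=\gcd(b_{ij},\ell),\quad m=-b_{ij}/L.$$

The hypothesis in part 1 is automatic if $a_{ij}$ and $a_{ji}$ are coprime on every edge. This covers all finite and affine types except $A_1^{(1)}$. For symmetric $A$, $\ell=1$ and $\kappa=1$, part 2 recovers the vertex operators of [J1].

In the next three theorems **$q$ is transcendental**, as in [S].

**Theorem B.** *Let $A$ be any affine Cartan matrix, twisted or untwisted. Then $U_\ell$ has a nonzero bounded integrable module if and only if all $d_i$ divide $\ell$ and $(A,\ell)\neq(A_1^{(1)},1)$. In each such case it has one given by vertex operators.*

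Now let $A$ be of untwisted type $X_N^{(1)}\ne A_1^{(1)}$, with affine node $0$. The generators with $i\neq0$ give an action of the quantum affine algebra $U_q'(X_N^{(1)})$, of level $\ell/d_0$. Let $L(\Lambda)$ denote its simple highest weight modules, with top degree $0$.

Put $R=\mathbb Z_{>0}$, except in type $A_N^{(1)}$, where
$$R=\{r>0:\ \varkappa^r\ne q^{\pm r(N+1)}\},\qquad \varkappa=\kappa_{01}\kappa_{12}\cdots\kappa_{N0}.$$
Saito's genericity condition is $R=\mathbb Z_{>0}$.

**Theorem C.** *Let $\ell=d_0$, with $\kappa$ arbitrary. Up to grading shift, the simple bounded integrable $U_\ell$-modules form a family of pairwise non-isomorphic modules $W(\Lambda,u)$. Here $\Lambda$ runs over the level one dominant weights and $u$ over $\mathbb C^\times$. Each is a subquotient of some $V_\lambda$. As a module over the quantum affine algebra,*
$$W(\Lambda,u)\cong L(\Lambda)\otimes\mathbb C[g_{-r}:r\in R],\qquad\text{so}\qquad \operatorname{ch}W(\Lambda,u)=\frac{\operatorname{ch}L(\Lambda)}{\prod_{r\in R}(1-e^{-r\delta})}.$$

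**Theorem D.** *For every $k\ge1$, the Drinfeld coproduct makes $W(\Lambda^1,u_1)\otimes\cdots\otimes W(\Lambda^k,u_k)$ an integrable $U_{kd_0}$-module. It is simple if each $u_s$, $s\geq2$, avoids a countable set depending on the weights and on $u_1,\dots,u_{s-1}$.*

To my knowledge, Theorem A gives the first vertex representations for $A$ of type $B_N^{(1)}$, $F_4^{(1)}$ and $G_2^{(1)}$, for twisted affine $A$, and for non-symmetric indefinite $A$. Theorem B also settles the case of $\mathfrak{sl}_2$, which Saito's construction excludes.

The parametrization in Theorem C and the generic irreducibility in Theorem D are what [H, La] lead one to expect. The new content is the explicit structure, the characters and the bosonic realization outside the simply laced case. Our proofs do not use the Miki–Laurie automorphisms.

Two things are not claimed. For indefinite $A$ with some $b_{ij}\nmid\ell$, we do not decide whether modules satisfying the unmodified (R4) exist. We describe simple modules only in the untwisted affine types.

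## 2. Integrability implies the Serre relations

The following principle appears in [KMPY] for Chevalley generators and in [GTL] at level zero. We prove the version we need.

**Lemma 1.** *Suppose that operators on a space with a weight decomposition satisfy (R0), (R2) and (R3), and that all $E_{i,0},F_{i,0}$ are locally nilpotent. Then (R5) holds.*

*Proof.* Fix $i\ne j$ and put $m=-a_{ij}$, $e=E_{i,0}$, $f=F_{i,0}$. The space is a direct sum of finite-dimensional simple modules over the algebra $U_{q_i}(\mathfrak{sl}_2)$ generated by $e,f,K_i^{\pm1}$.

Define $\xi_0=E_{j,l}$ and $\xi_{s+1}=e\xi_s-q_i^{2s-m}\xi_se$. By the $q$-binomial theorem, $\xi_{m+1}=\pm S_l(1)$. Since $[f,\xi_0]=0$, induction gives
$$[f,\xi_{s+1}]=\Big(\sum_{a=0}^s[m-2a]_{q_i}\Big)\xi_sK_i^{-1}.$$
So $\xi_{m+1}$ commutes with $f$. It raises $\alpha_i^\vee$ by $m+2$.

Let $v$ be a highest weight vector of weight $p$. Then $f^{p+1}\xi_{m+1}v=0$, and $f^{p+1}$ is injective on vectors of weight $p+m+2$. Hence $\xi_{m+1}$ kills $v$, and therefore all $f^sv$. Thus $S_l(1)=0$ for all $l$.

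Put $p_r=\sum_at_a^r$. By (R2), for every Laurent polynomial $\varphi$,
$$[h_{i,r},S_l(\varphi)]=B_{ii}(r)S_l(p_r\varphi)+B_{ij}(r)S_{l+r}(\varphi).$$
We have $B_{ii}(r)\neq0$, and the $p_r$ with $r\ne0$ generate the symmetric Laurent polynomials. So (R5) for $E$ follows by induction. For $F$, interchange $e$ and $f$ and invert $K_i$. ∎

## 3. The construction: proof of Theorem A

Sums of vertex operators with telescoping commutators arise from the Drinfeld coproduct [DM] and in the short root currents of [JKM]. The new ingredient here is the kernel (3), which couples sums of different lengths.

### 3.1. Cells and blocks

An *$i$-point* is an element of $d_i\mathbb Z\cap[0,\ell]$. A *cell of colour $i$* is an interval $c=[p,p+d_i]$ between consecutive $i$-points, labelled by $i$. Write $\mu_c=2p+d_i$.

For a pair $i,j$ put $b=b_{ij}$ and
$$L=\begin{cases}d_i,&i=j,\\ \gcd(b_{ij},\ell),&i\ne j,\end{cases}\qquad\qquad n=n_{ij}=b/L.$$
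The *blocks* for this pair are the intervals $[P,P+L]\subset[0,\ell]$ with $P\in L\mathbb Z$. For such a block put $\mu=2P+L$.

Since $d_i$ and $d_j$ divide $L$, every cell of colour $i$ or $j$ lies in exactly one block. For $c$ of colour $i$ and $c'$ of colour $j$, write $c<c'$, $c\sim c'$ or $c>c'$ according as the block of $c$ precedes, equals or follows that of $c'$. If $i=j$, then $c\sim c'$ means $c=c'$.

Let $\tilde Q=\bigoplus_c\mathbb Z\beta_c$. Give it the symmetric form with $(\beta_c,\beta_{c'})=n_{ij}$ if $c\sim c'$, and $0$ otherwise. A block contains $L/d_i$ cells of colour $i$, so
$$\sum_{c\text{ of colour }i}(\beta_c,\beta_{c'})=a_{ij}.\tag{2}$$
For example, at level one the types $B_N^{(1)},C_N^{(1)},F_4^{(1)},G_2^{(1)}$ give the root lattices of $D_{N+1}^{(1)},A_{2N-1}^{(1)},E_6^{(1)},D_4^{(1)}$.

### 3.2. Oscillators

Let $v$ be an indeterminate and $\eta=(v^b-v^{-b})/(v^L-v^{-L})$. Take an $i$-point $p$ in the block $[P,P+L]$ and a $j$-point $p'$ in the block $[P',P'+L]$. Put $\sigma=v^{-2p}$, $\tau=v^{2p'}$, and
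$$G_{ij}(p,p')=\begin{cases}(v^b-v^{-b})(\sigma\tau-1),&P<P',\\ \eta\, v^L(\sigma-v^{-2P-2L})(\tau-v^{2P}),&P=P',\\ 0,&P>P'.\end{cases}\tag{3}$$

A point can lie in two blocks, so we check consistency. The middle expression equals the first when $p=P$ or $p'=P+L$. It vanishes when $p=P+L$ or $p'=P$. The first expression vanishes when $p=p'$. Hence $G_{ij}$ is well defined, and
$$\begin{gathered}G_{ij}(\ell,p')=G_{ij}(p,0)=0,\\ G_{ij}(0,p')=(v^b-v^{-b})(\tau-1),\qquad G_{ij}(p,\ell)=(v^b-v^{-b})(v^{2\ell}\sigma-1).\end{gathered}\tag{4}$$

Let $\mathcal F$ be the polynomial ring in variables $\phi_{i,p}[-r]$, where $r>0$ and $p>0$ is an $i$-point. Put $\phi_{i,0}[-r]=0$. For $r>0$ let $\phi_{i,p}[r]$ be the derivation of $\mathcal F$ determined by
$$\big[\phi_{i,p}[r],\phi_{j,p'}[-s]\big]=-\frac{\delta_{rs}}{r}\,\kappa_{ij}^{-r}\,G_{ij}(p,p')\big|_{v=q^r}.\tag{5}$$
By (4), this also holds for $p'=0$, and $\phi_{i,\ell}[r]=0$.

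For a cell $c$ of colour $i$ and $r\ne0$, define $x_c[r]$ and $y_c[r]$ by the two equations
$$x_c[r]+q^{-2pr}y_c[r]=\phi_{i,p}[r]\qquad(p\text{ an endpoint of }c).\tag{6}$$
They have a unique solution because $q$ is not a root of unity.

### 3.3. Zero modes and currents

Fix $\lambda\in\operatorname{Hom}(\tilde Q,\mathbb Z)$. Let $V_\lambda=\mathcal F\otimes\mathbb C[\tilde Q]$, where the group algebra is untwisted. Define
$$\partial_ce^\gamma=\big(\lambda(\beta_c)+(\beta_c,\gamma)\big)e^\gamma,\qquad \deg e^\gamma=-\tfrac12(\gamma,\gamma)-\lambda(\gamma),\qquad \deg\phi_{i,p}[r]=r.$$

For an $i$-point $p$ put
$$k_{i,p}=\prod_{c\subset[p,\ell]}q_i^{\partial_c}\prod_{c\subset[0,p]}q_i^{-\partial_c},$$
with products over cells of colour $i$. For $c$ of colour $i$, the operator $\zeta_c=q^{2p\partial_c}k_{i,p}$ is the same for both endpoints $p$ of $c$.

Choose $s_{ij}$ with $s_{ij}^2=\kappa_{ij}$ and $s_{ii}=s_{ij}s_{ji}=1$. Choose signs $\epsilon_{ij}$ with $\epsilon_{ii}=1$ and $\epsilon_{ij}\epsilon_{ji}=(-1)^{n_{ij}}$.

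The first row of the following table defines a character $\chi_c$ of $\tilde Q$, which acts on $e^\gamma$ by $\chi_c(\gamma)$. The second row follows by counting the cells of colour $i$ in the block of $c'$ on each side of $p$.

| | $c<c'$ | $c\sim c'$ | $c>c'$ |
|---|---|---|---|
| $\chi_c(\beta_{c'})$ | $q^b$ | $\epsilon_{ij}s_{ij}^n$ | $1$ |
| $\zeta_ce^{\beta_{c'}}\zeta_c^{-1}e^{-\beta_{c'}}$ | $q^b$ | $q^{n\mu}$ | $q^{-b}$ |

Write $x_c^\pm(z)=\sum_{r>0}x_c[\pm r]z^{\mp r}$, and define $y_c^\pm(z)$ and $\phi_{i,p}^\pm(z)$ likewise. Put
$$\begin{aligned}X_c(z)&=e^{x_c^-(z)}e^{x_c^+(z)}\,e^{\beta_c}z^{\partial_c}\chi_c,\\ Y_c(z)&=e^{y_c^-(z)}e^{y_c^+(z)}\,e^{-\beta_c}z^{-\partial_c}\chi_c^{-1}\zeta_c.\end{aligned}\tag{7}$$
The action is as follows, with sums over the cells of colour $i$ and $r>0$:
$$\begin{gathered}E_i(z)=z\sum_cX_c(z),\qquad F_i(z)=z\sum_cq^{-\mu_c}Y_c(z),\\ h_{i,r}=\phi_{i,0}[r],\qquad h_{i,-r}=-\phi_{i,\ell}[-r],\qquad \alpha_i^\vee=\sum_c\partial_c.\end{gathered}\tag{8}$$
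The modes have the required degrees.

### 3.4. Relations (R0), (R1) and (R2)

Relation (R0) follows from (2). For $r>0$, (4) and (5) give
$$[h_{i,r},\phi_{j,p}[-r]]=B_{ij}(r)(1-q^{2pr}),\qquad [h_{i,-r},\phi_{j,p}[r]]=B_{ij}(-r)(1-C^{2r}q^{-2pr}).$$
The first formula with $p=\ell$ is (R1). Comparing both formulas with (6), we get, for $c'$ of colour $j$ and all $r\ne0$,
$$[h_{i,r},x_{c'}[-r]]=B_{ij}(r),\qquad [h_{i,r},y_{c'}[-r]]=-C^{|r|-r}B_{ij}(r).$$
This proves (R2).

### 3.5. Contractions

Normal ordering puts negative oscillators and the $e^{\pm\beta_c}$ on the left. It is symmetric in its factors.

Let $c,c'$ have colours $i,j$. On the four corners of $c\times c'$, formula (3) has the form $G_{XX}+\tau G_{XY}+\sigma G_{YX}+\sigma\tau G_{YY}$. For $c\sim c'$ it reads
$$\eta\,(v^{-L}-v^{-\mu}\tau-v^{\mu}\sigma+v^L\sigma\tau).$$
By (5) and (6), $[x_c[r],y_{c'}[-r]]=-\frac1r\kappa_{ij}^{-r}G_{XY}(q^r)$, and likewise for the other three pairs. So a coefficient $\sum_km_kv^k$ contributes the factor $\prod_k(1-q^k\kappa_{ij}^{-1}w/z)^{m_k}$ under normal ordering.

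Put
$$\Pi(z,w)=\prod_{t=1}^{|n|}\big(z-q^{L(|n|+1-2t)}w\big)^{\operatorname{sgn}n}.$$
This function is homogeneous of degree $n$, and $\Pi(w,z)=(-1)^n\Pi(z,w)$. Including the zero modes, we find
$$X_c(z)Y_{c'}(w)=f_{XY}(s_{ij}z,s_{ji}w)\,{:}X_c(z)Y_{c'}(w){:}$$
and likewise for the other three pairs. The functions $f(z,w)$, expanded in powers of $w/z$, are these:

| | $c<c'$ | $c\sim c'$ | $c>c'$ |
|---|---|---|---|
| $f_{XX}$ | $\dfrac{q^bz-w}{z-q^bw}$ | $\epsilon_{ij}\,\Pi(z,q^{-L}w)$ | $1$ |
| $f_{XY}$ | $q^{-b}$ | $\epsilon_{ij}\,\Pi(z,q^{-\mu}w)^{-1}$ | $1$ |
| $f_{YX}$ | $1$ | $\epsilon_{ij}\,\Pi(q^{-\mu}z,w)^{-1}$ | $q^{-b}$ |
| $f_{YY}$ | $\dfrac{z-q^bw}{z-q^{-b}w}$ | $\epsilon_{ij}\,q^{-n\mu}\,\Pi(z,q^{L}w)$ | $q^b$ |

In the variables $s_{ij}z$ and $s_{ji}w$, the parameter $\kappa_{ij}$ also disappears from (R4). We therefore check (R3) and (R4) with $s_{ij}=1$.

### 3.6. Relation (R3)

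By the table, $X_c(z)Y_{c'}(w)$ and $Y_{c'}(w)X_c(z)$ have the same rational contraction. If $c\ne c'$ it is a polynomial, so the two operators commute.

If $c=c'=[p,p+d_i]$, the contraction is $1/\big((z-q^{-2p}w)(z-q^{-2p-2d_i}w)\big)$. By (6) and the definition of $\zeta_c$, for either endpoint $p$ of $c$,
$${:}X_c(z)Y_c(q^{2p}z){:}\;=e^{\phi^-_{i,p}(z)}e^{\phi^+_{i,p}(z)}k_{i,p}=:Z_{i,p}(z).$$
The difference of the two expansions of the contraction therefore gives
$$zw\,q^{-\mu_c}[X_c(z),Y_c(w)]=\frac{\delta(q^{-2p}w/z)Z_{i,p}(z)-\delta(q^{-2p-2d_i}w/z)Z_{i,p+d_i}(z)}{q_i-q_i^{-1}}.$$
The sum over $c$ telescopes. Since $Z_{i,0}=\psi_i^+$ and $Z_{i,\ell}=\psi_i^-$, we obtain (R3).

### 3.7. Relation (R4)

For each pair $c,c'$ we compare the coefficients of the normally ordered product on the two sides.

- If $c<c'$, both coefficients are $q^bz-w$ for $E$, and both are $z-q^bw$ for $F$.
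- If $c>c'$, both are $z-q^bw$ for $E$, and both are $q^bz-w$ for $F$.
- If $c\sim c'$, both are expansions of the same constant multiple of
$$(z-q^bw)\,\Pi(z,q^{-L}w)=(z-q^{-b}w)\,\Pi(z,q^Lw).$$
Here we used $\epsilon_{ji}\Pi(w,q^{\mp L}z)=\epsilon_{ij}q^{\mp b}\Pi(z,q^{\pm L}w)$.

The last rational function is a polynomial if $n\ge0$, and it equals $1/D_{ij}(z,w)$ if $n<0$. This proves (R4) in the form stated in part 2. If $a_{ij}<0$ and $b_{ij}\mid\ell$, then $n=-1$ and $D_{ij}=1$.

### 3.8. Integrability and (R5)

The $\beta_c$ of colour $i$ are pairwise orthogonal and have square length $2$. Let $v\in\mathcal Fe^\gamma$ be homogeneous. Then $E_{i,k}^sv$ has degree $\deg v+ks$. It lies in the sum of the spaces $\mathcal Fe^{\gamma+\sum s_c\beta_c}$ with $s_c\geq0$ and $\sum s_c=s$.

All degrees in these spaces are at most
$$-\sum_c s_c^2+O(s)\le-(d_i/\ell)s^2+O(s).$$
Hence $E_{i,k}^sv=0$ for large $s$. The same argument applies to $F_{i,k}$. Lemma 1 now gives (R5), and Theorem A is proved. ∎

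## 4. Bounded integrable modules

From now on $q$ is transcendental. For a connected subdiagram $J\subset I$ of finite type, let $U_J$ be the algebra of §1.1 with index set $J$ and the same $d_j$ and $C$. We use three standard results.

- $U_J$ is the untwisted quantum affine algebra of $J$ at level $k=\ell/\max_{j\in J}d_j$, with its homogeneous grading [Be, Da].
- Consider a weight module over a quantum Kac–Moody algebra with locally nilpotent Chevalley generators. Suppose each vector is killed by all sufficiently long words in the raising generators. Then the module is a direct sum of simple integrable highest weight modules [Lu, §6.2].
- For $I=\{i\}$ and $\ell=d_i$, formulas (7) and (8) are those of Frenkel and Jing. The cases $\lambda(\beta_c)=0,1$ give the two simple integrable level one highest weight modules of $U_{q_i}(\widehat{\mathfrak{sl}}_2)$ [FJ].

A vector of $J$-weight $\nu$ and degree $m$ has affine weight $\nu+k\Lambda_0+m\delta$. We abbreviate this to $(\nu,m)$, and we give long roots square length $2$.

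**Lemma 2.** *Let $M\neq0$ be bounded and integrable. Its set of weights $(\nu,m)$ is invariant under the affine Weyl group of $J$, and $|\nu|^2+2km$ is bounded above on this set. As a $U_J$-module, $M$ is a direct sum of grading shifts of integrable modules $L(\Lambda)$ of level $k$.*

*Proof.* The triples (1) show that the weights are invariant under the reflections in all $\alpha_j+r\delta$ with $j\in J$ and $r\in\mathbb Z$. These reflections generate the affine Weyl group.

The function $|\nu|^2+2km$ is invariant under this group. Every weight is conjugate to one with $\nu$ in a fixed bounded alcove, and $m$ is bounded above. This gives the bound.

By the bound, homogeneous operators of nonzero $J$-weight are locally nilpotent. This includes all Chevalley generators. The bound also shows that only finitely many weights have degree above a given number. So complete reducibility applies. ∎

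The next lemma is a $Z$-algebra argument in the spirit of [J3].

**Lemma 3.** *Let $M$ be bounded and integrable, and suppose $d_i=\ell$. There is an invertible operator $T_i$ on $M$ such that*
$$E_i(z)=e^{x^-(z)}e^{x^+(z)}\,T_i\,z^{\alpha_i^\vee+1},\qquad F_i(z)=e^{y^-(z)}e^{y^+(z)}\,T_i^{-1}(z/C)^{1-\alpha_i^\vee},\tag{9}$$
*where*
$$x^-(z)=-y^-(z)=\sum_{r>0}\frac{h_{i,-r}z^r}{C^{2r}-1},\qquad x^+(z)=\sum_{r>0}\frac{h_{i,r}z^{-r}}{1-C^{2r}},\qquad y^+(z)=\sum_{r>0}\frac{h_{i,r}z^{-r}}{1-C^{-2r}}.$$
*The operator $T_i$ commutes with all $h_{j,r}$, has weight $\alpha_i$, and lowers the degree by $\alpha_i^\vee+1$. If $a_{ij}\in\{0,-1\}$, then*
$$T_iE_j(w)T_i^{-1}=\Big(\frac{-w}{\kappa_{ij}}\Big)^{-a_{ij}}E_j(w),\qquad T_iF_j(w)T_i^{-1}=\Big(\frac{-w}{C\kappa_{ij}}\Big)^{a_{ij}}F_j(w).\tag{10}$$

*Proof.* By Lemma 2 with $J=\{i\}$, the module $M$ is a direct sum of Frenkel–Jing modules. Let $T_i$ be $e^{\beta_c}$ on each summand. This gives (9), and hence
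$$T_iz^{\alpha_i^\vee+1}=e^{-x^-(z)}E_i(z)e^{-x^+(z)}.$$
The weight and degree of $T_i$ can be read off from this formula. By (R1) and (R2), its right side commutes with every $h_{j,r}$. If $a_{ij}=0$, it also commutes with $E_j(w)$ and $F_j(w)$.

Let $a_{ij}=-1$ and $\xi=w/(C\kappa_{ij})$. By (R2),
$$e^{x^+(z)}F_j(w)e^{-x^+(z)}=(1-\xi/z)F_j(w),\qquad e^{-x^-(z)}F_j(w)e^{x^-(z)}=(1-z/\xi)F_j(w).$$
Substitute (9) into $[E_i(z),F_j(w)]=0$ and cancel the invertible outer factors. We get
$$(z-\xi)\big(T_iF_j(w)+\xi^{-1}F_j(w)T_i\big)=0.$$
The coefficient of $z$ gives the second formula of (10).

The two conjugation formulas also hold with $x^\pm,F_j$ replaced by $y^\pm,E_j$ and with $\xi=Cw/\kappa_{ij}$. Then $[F_i(z),E_j(w)]=0$ gives
$$(z-\xi)\big(C^{-1}T_i^{-1}E_j(w)+\xi^{-1}E_j(w)T_i^{-1}\big)=0,$$
and the first formula follows. ∎

## 5. Proof of Theorem B

The necessity of $d_i\mid\ell$ was shown in §1.1. Assume this condition.

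**The case $A\ne A_1^{(1)}$.** Part 1 of Theorem A applies. Let $a_i^\vee>0$ be the dual Kac labels, so that $\sum_ia_i^\vee a_{ij}=0$. By (2), the positive vector
$$\tilde\delta=\sum_ia_i^\vee\sum_{c\text{ of colour }i}\beta_c$$
lies in the radical of $\tilde Q$. So every component of the symmetric generalized Cartan matrix $((\beta_c,\beta_{c'}))$ is affine, and the form is positive semidefinite [Kac, Ch. 4]. Hence $V_0$ is bounded.

**The case $A=A_1^{(1)}$, $\ell\ge2$.** Normalize $\kappa_{01}=1$. Start from the bounded module $V_0$ for the single node $1$, which has $\ell$ cells. Let $X_c^*$ and $Y_c^*$ be obtained by inverting each factor in (7), keeping their order. Let $u_c$ run over the $\ell$-th roots of unity, so that $\sum u_c=\sum u_c^{-1}=0$. Define
$$E_0(z)=z\sum_cu_cX_c^*(z),\quad F_0(z)=z\sum_cu_c^{-1}q^{-\mu_c}Y^*_c(z),\quad h_{0,r}=-h_{1,r},\quad K_0=K_1^{-1}.$$

Relations (R0)–(R2) hold because $B_{00}=B_{11}=-B_{01}=-B_{10}$. Starring both factors of a product leaves its contraction unchanged. So (R3) and (R4) hold for $i=j$.

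Starring one factor inverts the contraction. For $c\ne c'$ this gives the outer columns of the table in §3.5 with $b=-2$. These terms therefore satisfy (R3) and (R4) for $i\ne j$. For $c=c'$, the inverses of $f_{XY}$ and $f_{YX}$ are polynomials, so (R3) holds.

In (R4) for $(i,j)=(0,1)$, the terms with $c=c'$ give the two expansions of $1/(z-w)$. We have ${:}X_c^*(z)X_c(z){:}={:}Y_c^*(z)Y_c(z){:}=1$. So the difference of the two sides is $w\,\delta(w/z)\sum u_c$ for $E$, and $w\,\delta(w/z)\sum u_c^{-1}$ for $F$. Both vanish. Integrability and (R5) follow as in §3.8.

**The case $A=A_1^{(1)}$, $\ell=1$.** Again normalize $\kappa_{01}=1$. Suppose $v\ne0$ is a weight vector of top degree in a bounded integrable module. Apply (9) at both nodes. By (R1), for some integers $a,a'$,
$$(z-q^{-2}w)E_0(z)E_1(w)v=\frac{z^aw^{a'}}{1-w/z}\,e^{x_0^-(z)+x_1^-(w)}\,T_0T_1v.$$
The part of lowest total degree in $z,w$ is $z^aw^{a'}\sum_{s\ge0}(w/z)^s\,T_0T_1v$. It contains arbitrarily negative powers of $z$. But the powers of $z$ in $(q^{-2}z-w)E_1(w)E_0(z)v$ are bounded below. This contradicts (R4). ∎

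## 6. Proof of Theorem C

Let $J=I\setminus\{0\}$, with highest root $\theta$. We have $\ell=d_0$, and $a_{0j}\in\{0,-1\}$ for all $j\in J$.

**Step 1: the extra boson.** Consider the matrix $rB(r)=(rB_{ij}(r))$, restricted to a subdiagram that is a tree. Its determinant is a sum over matchings. It is therefore an integer Laurent polynomial in $q^r$, independent of $\kappa$. On each edge $|b_{ij}|<d_i+d_j$, so the top power comes only from the diagonal term. Hence the determinant is nonzero.

This applies to the submatrix $B_J(r)$, and to $B(r)$ outside type $A$. In type $A_N^{(1)}$ we may rescale so that the matrix is circulant, which gives
$$\det\big(rB(r)\big)=(q^r-q^{-r})^{N+1}\big(q^{r(N+1)}+q^{-r(N+1)}-\varkappa^r-\varkappa^{-r}\big).$$
Thus $\Delta(r)=\det B(r)/\det B_J(r)$ is nonzero exactly when $|r|\in R$.

For $r\ne0$ let $g_r=\sum_{i\in I}t_ih_{i,r}$, where $t_0=1$ and $\sum_it_iB_{ij}(r)=0$ for all $j\in J$. Then $\sum_it_iB_{i0}(r)=\Delta(r)$. So $g_r$ commutes with $U_J$, and
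$$[g_r,g_{-r}]=(C^{2r}-1)\Delta(r)\qquad(r>0).$$
If $|r|\notin R$, then $g_r$ is central in $U_\ell$.

**Step 2: decomposition.** Let $M$ be simple, bounded and integrable. A central element of nonzero degree acts on $M$ either by zero or bijectively, and boundedness excludes the second case. So $g_r=0$ on $M$ for $|r|\notin R$.

Put $\mathcal F_R=\mathbb C[g_{-r}:r\in R]$. A bounded module over the Heisenberg algebra $\langle g_{\pm r}:r\in R\rangle$ is the tensor product of $\mathcal F_R$ with its space of vacuum vectors [Kac, Lemma 9.13]. Together with Lemma 2, this gives
$$M=\bigoplus_\Lambda L(\Lambda)\otimes\mathcal F_R\otimes N_\Lambda,$$
where $\Lambda$ has level one and the $N_\Lambda$ are graded multiplicity spaces.

**Step 3: the affine node.** The operator $\sum_i a_i^\vee\alpha_i^\vee=\alpha_0^\vee+\theta^\vee$ commutes with $U_\ell$, so it is a scalar $\varepsilon$ on $M$. By Lemma 3, the bijection $T=T_0$ moves weights by
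$$(\nu,m)\longmapsto\big(\nu-\theta,\ m+\langle\nu,\theta^\vee\rangle-1-\varepsilon\big).$$
This is the translation $t_{-\theta}$ of the affine Weyl group, followed by a shift of degree by $-\varepsilon$. By Lemma 2, the weights are then invariant under degree shifts by $\pm\varepsilon$. Boundedness forces
$$\sum_ia_i^\vee\alpha_i^\vee=0.\tag{11}$$

By Lemma 3, conjugation by $T$ preserves the image of $U_J$. It acts on the generators of $U_J$ by formulas that do not depend on $M$. Let $L\subset M$ be a simple graded $U_J$-submodule. Then $TL$ is another one. Its set of weights is $t_{-\theta}\operatorname{wt}(L)=\operatorname{wt}(L)$, so $TL\cong L$ as graded modules.

Consequently $T$ preserves each isotypic component. Moreover, if $N_\Lambda\neq0$, then $L(\Lambda)$ carries an invertible operator $T_\Lambda$ that satisfies the same conjugation formulas and moves weights by $t_{-\theta}$. By Schur's lemma $T_\Lambda$ is unique up to a scalar. We fix it once and for all, independently of $M$.

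On the $\Lambda$-component, $T\circ(T_\Lambda^{-1}\otimes1\otimes1)$ has degree $0$. It commutes with $U_J$ and with all $g_r$. Therefore
$$T=\bigoplus_\Lambda T_\Lambda\otimes1\otimes u_\Lambda,$$
where $u_\Lambda$ is a graded automorphism of $N_\Lambda$.

By (9) and (11), the whole action of $U_\ell$ is expressed through $U_J$, the $g_r$ and $T^{\pm1}$. So every graded $u_\Lambda^{\pm1}$-stable subspace of $N_\Lambda$ gives a submodule. Since $M$ is simple, exactly one $N_\Lambda$ is nonzero. It is concentrated in one degree and is a simple $\mathbb C[u_\Lambda^{\pm1}]$-module, so it is one-dimensional.

Thus, up to shift, $M=L(\Lambda)\otimes\mathcal F_R$ with $T=u\,T_\Lambda\otimes1$ for some $u\in\mathbb C^\times$. The pair $(\Lambda,u)$ determines the action. Conversely, an isomorphism between two such modules preserves $\Lambda$, is a scalar, and intertwines the operators $T$. So it preserves $u$.

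**Step 4: existence.** Let $\Lambda=\Lambda_i$ have level one, so that $a_i^\vee=1$.

There is a single cell $c_0$ of colour $0$. By (2), each component of the diagram of $\tilde Q$ contains every colour, so this diagram is connected. By §5 it is a simply laced affine diagram with null root $\tilde\delta$, in which $c_0$ has coefficient $1$.

If $i=0$, take $\lambda=0$. Otherwise choose a cell $c$ of colour $i$. Put $\lambda(\beta_c)=1$, $\lambda(\beta_{c_0})=-1$, and $\lambda=0$ on the other basis vectors. In both cases $\lambda(\tilde\delta)=0$.

On the finite root lattice $\tilde Q/\mathbb Z\tilde\delta$, the functional $\lambda$ is the pairing with a weight $\omega$. This weight is zero or minuscule, because $c$ has coefficient $1$ in $\tilde\delta$. Such a weight has minimal length in its coset modulo the root lattice. Hence
$$\deg e^\gamma=\tfrac12\big(|\omega|^2-|\omega+\gamma|^2\big)\le0.$$
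So $V_\lambda$ is bounded, and $v_0=1\otimes e^0$ has top degree.

For $j\in J$ we have $E_j(z)v_0\in zV_\lambda[[z]]$, so $E_{j,0}v_0=0$. The remaining raising Chevalley generator of $U_J$ has degree $1$, so it also kills $v_0$. Thus $v_0$ is a $U_J$-highest weight vector of weight $\Lambda$.

By Zorn's lemma, $U_\ell v_0$ has a simple quotient. By Step 3 this quotient is $W(\Lambda,u)$ for some $u$.

Finally, the automorphism $E_0\mapsto tE_0$, $F_0\mapsto t^{-1}F_0$ replaces $u$ by $tu$. The twist of $V_\lambda$ by this automorphism is isomorphic to $V_\lambda$: multiply $e^\gamma$ by $t^{\gamma_0}$, where $\gamma_0$ is the coefficient of $\beta_{c_0}$ in $\gamma$. So $W(\Lambda,u)$ exists and is a subquotient of $V_\lambda$ for every $u$. ∎

## 7. Proof of Theorem D

Let $\mathcal O$ be the class of bounded integrable modules, of any positive level, that satisfy (11) and have finite-dimensional homogeneous components. It contains every $W(\Lambda,u)$.

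**Lemma 4.** *Let $M\in\mathcal O$, and let $N\subset M$ be a subspace graded by weight and degree. If $N$ is stable under all $E_{i,k}$, or under all $F_{i,k}$, then $N$ is a submodule.*

*Proof.* We treat the first case; the second is symmetric. Fix a degree and a node $i$. Put $e=E_{i,0}$ and $f=F_{i,0}$, and let $N[p]$ be the $p$-eigenspace of $\alpha_i^\vee$ in that degree of $N$.

For $p\ge0$ the map $e^p:N[-p]\to N[p]$ is injective. So $\alpha_i^\vee$ has nonnegative trace on this degree of $N$. By (11) all these traces vanish, so all these maps are bijective.

Given $v\in N[-p]$, choose $v'\in N[-p-2]$ with $e^{p+2}v'=e^{p+1}v$. Then $v-ev'$ is killed by $e^{p+1}$, and hence by $f$. By descending induction on $p$, the space $N$ is spanned by vectors $e^sv_0$ with $v_0\in N$ a weight vector and $fv_0=0$. So $N$ is stable under $f$.

By (R3), $[E_i(z),F_{i,0}]=(\psi_i^+(z)-\psi_i^-(z))/(q_i-q_i^{-1})$. Hence $N$ is stable under all $h_{i,r}$. By (R2) it is then stable under all $F_{i,k}$. ∎

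Let $M',M''\in\mathcal O$ be modules over $U_{\ell'}$ and $U_{\ell''}$, and put $\bar z=q^{-2\ell'}z$. In our normalization the Drinfeld coproduct is
$$\begin{aligned}E_i(z)&\mapsto E_i(z)\otimes1+\psi_i^-(z)\otimes E_i(z),&\qquad \psi_i^-(z)&\mapsto\psi_i^-(z)\otimes\psi_i^-(z),\\ F_i(z)&\mapsto F_i(z)\otimes\psi_i^+(\bar z)+1\otimes F_i(\bar z),&\qquad\psi_i^+(z)&\mapsto\psi_i^+(z)\otimes\psi_i^+(\bar z).\end{aligned}$$
On bounded modules each mode acts by a finite sum. It is standard that these formulas satisfy (R0)–(R4) with $\ell=\ell'+\ell''$ [DI]. Each relation involves only two nodes, so $\kappa$ can be rescaled away when checking it.

The bound of Lemma 2 on the two factors gives a bound $|\nu|^2\le c_1-c_2m$ on the weights of $M'\otimes M''$. Every $E_{i,k}$ and $F_{i,k}$ has nonzero $J$-weight, so it is locally nilpotent. By Lemma 1, $M'\otimes M''$ is a module in $\mathcal O$.

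Let $M''_t$ be the twist of $M''$ by $E_i\mapsto tE_i$, $F_i\mapsto t^{-1}F_i$ for all $i$.

**Claim.** *If $M'$ and $M''$ are simple, then $M'\otimes M''_t$ is simple for all but countably many $t$.*

For $t\in\mathbb C$, let $\mathcal A_t$ be the algebra of operators on $M'\otimes M''$ generated by the projections onto total weight and degree and by the modes of
$$E_i(z)\otimes1+t\,\psi_i^-(z)\otimes E_i(z),\qquad t\,F_i(z)\otimes\psi_i^+(\bar z)+1\otimes F_i(\bar z).$$
For $t\neq0$, submodules of $M'\otimes M''_t$ are $\mathcal A_t$-stable.

We first show that $\mathcal A_0$ acts irreducibly. Let $N\ne0$ be $\mathcal A_0$-stable. Order the pairs (weight, degree) of the first factor lexicographically. Let $\operatorname{in}N$ be the span of the leading components of the vectors of $N$ that are homogeneous for total weight and degree.

The space $\operatorname{in}N$ has the same dimension as $N$ in each total degree. It is graded by the weight and degree of each factor separately. It is stable under $E_{i,k}\otimes1$ and $1\otimes F_{i,k}$, since these operators are homogeneous in each factor.

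Fix a weight and a degree in one factor, and apply Lemma 4 to the resulting finite sum of copies of the other factor. This shows that $\operatorname{in}N$ is stable under both $U_{\ell'}\otimes1$ and $1\otimes U_{\ell''}$. By simplicity and Schur's lemma, $\operatorname{in}N$ is the whole space. Hence so is $N$.

Let $P_m$ be the projection onto degrees at least $-m$. It has finite rank. By Burnside's theorem, finitely many operators $P_maP_m$, with $a$ a word in the generators of $\mathcal A_0$, span $\operatorname{End}(\operatorname{im}P_m)$. The corresponding operators for $\mathcal A_t$ depend polynomially on $t$. So they span for all but finitely many $t$. Outside a countable set of $t$ this holds for every $m$, and then $\mathcal A_t$ acts irreducibly. This proves the claim.

Finally, rescale the weight spaces of $W(\Lambda,1)_t$ by powers of $t$ according to their height. This removes the twist at the nodes of $J$ and leaves the twist $t^h$ at node $0$, where $h=1+\operatorname{ht}\theta$. Hence $W(\Lambda,1)_t\cong W(\Lambda,t^h)$. Theorem D follows from the claim by induction on $k$. ∎
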